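\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gP}{\mathfrak P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}

\title{Existence of Pairing Operators for Quadratic Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

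\begin{document}
\maketitle

\begin{abstract}
The minors of a Manin matrix are defined through the pairing operators of an idempotent presenting a quadratic algebra. These operators may fail to exist, but the idempotent is not determined by the algebra. We find all the fields $K$ over which every quadratic algebra has an idempotent with pairing operators of all degrees. The condition is that each finitely generated subfield $L\subset K$ has an embedding $\sigma\colon L\to K$ such that $-1$ is not a sum of elements $x\sigma(x)$, $x\in L$. Under this condition we give explicit formulae for the operators. It holds for real fields and for algebraically closed fields of characteristic zero. It fails in positive characteristic, for the fields $\QQ_p$ and for some number fields.

\medskip\noindent
\emph{Key words:} Manin matrices; quadratic algebras; pairing operators
\end{abstract}

\section{Introduction}

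In Manin's approach to quantum groups~\cite{Manin}, quadratic algebras take the place of vector spaces, and linear maps are replaced by certain matrices with non-commuting entries, now called Manin matrices. For the polynomial algebras and their deformations, a large part of the theory of determinants carries over to these matrices~\cite{CFR,CFRS,JLZ}.

Silantyev~\cite{S} developed a theory of minors for general quadratic algebras. He presents an algebra by an idempotent $A$ and defines the minors of order $k$ by means of two \emph{pairing operators} $S_{(k)}$ and $A_{(k)}$, which generalise the symmetrizer and the antisymmetrizer. Their existence is a hypothesis of the theory. The general result on it, \cite[Theorem~5.12]{S}, is a criterion for one idempotent in one degree. The operators have been constructed for idempotents related to symmetric groups, Hecke algebras and Brauer algebras~\cite{S,SC}. On the other hand, for most members of the four-parameter family of \cite[Section~6.3]{S} the operator $A_{(3)}$ does not exist.

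An algebra has many idempotents, and they all give the same Manin matrices. So one would like to know whether some idempotent has all the pairing operators. We show that the answer is governed by the arithmetic of the ground field, and we determine exactly the fields for which it is always positive (Theorem~\ref{ThMain}). They include $\CC$, the ground field of~\cite{S}, so there the existence hypothesis can be removed for every quadratic algebra. Characteristic zero alone is not enough: a number field has the property if and only if it is isomorphic to a subfield of $\CC$ stable under complex conjugation.

The sufficiency of our condition is the easier half. It extends a positivity argument used for two real symmetric idempotents in \cite[Remark~7.13]{S}. Over $\CC$ the resulting operators are the orthogonal projections known from the subproduct systems of Shalit and Solel~\cite{SS}, and the formula for them is modelled on Decell's formula for the Moore--Penrose inverse~\cite{Decell}.

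The main work is the necessity, since one has to exclude all the idempotents of some algebra. We do this by a rigidity theorem (Theorem~\ref{ThRigid}). It modifies a given algebra in finitely many degrees in such a way that any idempotent with pairing operators must come, in high degrees, from a ring homomorphism applied to the coefficients of the relations. One ingredient is von Staudt's encoding of arithmetic by points and lines, familiar from Mn\"ev's universality theorem (see~\cite{LV}). We then apply the rigidity theorem to an algebra whose graded components record computations. Arithmetic was encoded in Hilbert series by Anick~\cite{Anick}, and our relations resemble those used by Piontkovski~\cite{Pio} for linear recurrences. The tensors recording the computations are analogues of the Feynman--Kitaev history states~\cite{KSV}.

Section~\ref{secDef} contains the definitions and the main theorem. In Section~\ref{secConstr} we construct the pairing operators and apply them to minors. Section~\ref{secRigid} is occupied by the rigidity theorem, and Section~\ref{secTest} completes the proof of the main theorem. In Section~\ref{secFields} we examine its condition for particular fields.

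\section{Pairing operators over an arbitrary field}\label{secDef}

Let $K$ be a field of any characteristic. Quadratic algebras are finitely generated in degree one and have $K$ in degree zero. We write $\la F\ra$ for the linear span of a set $F$. For $T\in\End(V\ot V)$, the operator $T^{(a,a+1)}$ on $V^{\ot k}$ acts as $T$ in the slots $a$ and $a+1$.

\subsection{Idempotents and partners}

Let $V=K^n$ and let $A\in\End(V\ot V)$ be an idempotent. Following~\cite{S}, let $\gX_A(K)$ and $\gX_A^*(K)$ be the algebras generated by the entries of a column $X$ and of a row $X^*$, with the relations $A(X\ot X)=0$ and $(X^*\ot X^*)A=0$ respectively. The \emph{$k$-th $S$-operator} for $A$ is an operator $S_{(k)}\in\End(V^{\ot k})$ such that
\begin{equation}\label{defS}
 A^{(a,a+1)}S_{(k)}=S_{(k)}A^{(a,a+1)}=0,\qquad
 S_{(k)}X^{\ot k}=X^{\ot k},\qquad (X^*)^{\ot k}S_{(k)}=(X^*)^{\ot k}
\end{equation}
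for $1\le a<k$. The \emph{$k$-th $A$-operator} $A_{(k)}$ is the $k$-th $S$-operator for $1-A$. These are the \emph{pairing operators}.

For a subspace $Q\subset V\ot V$ put $Q_1=V$ and
\[
 Q_k=\bigcap_{a=1}^{k-1}V^{\ot(a-1)}\ot Q\ot V^{\ot(k-a-1)},\qquad k\ge2 .
\]
The algebra $\gX_A(K)$ is $TV^*/(Q^\perp)$ for $Q=\Ker A$. Hence the idempotents defining a given algebra are those with a given kernel $Q$. They correspond to the choices of the subspace $P=(\Img A)^\perp\subset V^*\ot V^*$. The next statement is the criterion of \cite[Theorem~5.12]{S}. We include a proof valid over every field.

\begin{Prop}\label{PropCrit}
Let $I_k=\sum_a\Img A^{(a,a+1)}$. The operator $S_{(k)}$ exists iff $V^{\ot k}=Q_k\oplus I_k$, that is, iff the natural pairing of $Q_k$ with $P_k$ is perfect. In this case $S_{(k)}$ is the projector onto $Q_k$ along $I_k$.
\end{Prop}

\begin{proof}
The four conditions~\eqref{defS} say that $\Img S_{(k)}\subset Q_k$, $S_{(k)}I_k=0$, $(1-S_{(k)})Q_k=0$ and $\Img(1-S_{(k)})\subset I_k$. They characterise this projector. Finally, $P_k=I_k^\perp$.
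\end{proof}

\begin{Def}
A subspace $P\subset V^*\ot V^*$ is a \emph{partner} of $Q\subset V\ot V$ if the pairing of $Q_k$ with $P_k$ is perfect for every $k\ge2$.
\end{Def}

Thus $Q$ has a partner iff some idempotent with kernel $Q$ has all the $S$-operators.

\begin{Rem}
The failure of one idempotent says little about the others. For the polynomial algebra, $Q_k$ is the space of symmetric tensors, and the usual symmetrizer requires division by $k!$. However, $P=\la e^i\ot e^j\mid i\le j\ra$ is a partner in every characteristic, since the weakly increasing monomials are dual to the orbit sums of monomials.
\end{Rem}

\subsection{Definite embeddings}

\begin{Def}
Let $L$ be a subfield of $K$. A field embedding $\sigma\colon L\to K$ is \emph{definite} if $\sum_i x_i\sigma(x_i)\ne0$ for every finite sequence of elements $x_i\in L$ which are not all zero.
\end{Def}

Equivalently, $-1$ is not a sum of elements $x\sigma(x)$. We do not require that $\sigma(L)=L$.

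\begin{Th}\label{ThMain}
For a field $K$ the following conditions are equivalent.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Every quadratic algebra over $K$ has the form $\gX_A(K)$ for an idempotent $A$ such that $S_{(k)}$ and $A_{(k)}$ exist for all $k$.
\item[$(b)$] Every quadratic algebra over $K$ has the form $\gX_A(K)$ for an idempotent $A$ such that $S_{(k)}$ exists for all $k$.
\item[$(c)$] Every finitely generated subfield of $K$ has a definite embedding into $K$.
\end{itemize}
\end{Th}

Clearly $(a)$ implies $(b)$. The implications $(c)\Rightarrow(a)$ and $(b)\Rightarrow(c)$ are given by Theorems~\ref{ThConstr} and~\ref{ThTest}.

\section{Pairing operators from a definite embedding}\label{secConstr}

Fix a subfield $L\subset K$ and a definite embedding $\sigma\colon L\to K$. For a matrix $M$ over $L$ put $M^\dagger=\sigma(M)^\top$. For a square matrix $H$ write $\det(t-H)=t^e\chi_H(t)$ with $\chi_H(0)\ne0$.

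\subsection{Explicit formulae}

\begin{Lem}\label{LemGram}
Let $M$ be a matrix over $L$, and let $H$ be $M^\dagger M$ or $MM^\dagger$. Then $\Ker H$ is the kernel of the right factor, $\Img H$ is the image of the left factor, and $\chi_H(H)/\chi_H(0)$ is the projector onto $\Ker H$ along $\Img H$.
\end{Lem}

\begin{proof}
Let $\rho$ be the common rank of $M$ and $M^\dagger$. By the Cauchy--Binet formula, the sum of the principal minors of $H$ of order $\rho$ is $\sum_\mu\mu\,\sigma(\mu)$, where $\mu$ runs over the minors of $M$ of that order. This sum is non-zero, and the larger minors of $H$ vanish. Hence $\deg\chi_H=\rho$.

The whole space is the direct sum of the generalised kernel of $H$ and the $\rho$-dimensional space $\Ker\chi_H(H)$, on which $H$ is invertible. Since $H$ has rank at most $\rho$, it vanishes on the first summand, and its image is the second one. This gives the projector. The other claims hold because $H$ has the same rank as its factors.
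\end{proof}

\begin{Th}\label{ThConstr}
Consider a quadratic algebra over $K$ with the relations $G(X\ot X)=0$, where $G$ is a matrix over $L$ with independent rows. Let $J$ be a matrix over $L$ whose columns form a basis of $\Ker G$. Then the idempotent
\[
 A=G^\dagger(GG^\dagger)^{-1}G
\]
defines this algebra and has all the pairing operators. They are
\[
 S_{(k)}=\frac{\chi_{H}(H)}{\chi_{H}(0)},\quad H=\sum_{a=1}^{k-1}(G^\dagger G)^{(a,a+1)};\qquad
 A_{(k)}=\frac{\chi_{\widetilde H}(\widetilde H)}{\chi_{\widetilde H}(0)},\quad \widetilde H=\sum_{a=1}^{k-1}(JJ^\dagger)^{(a,a+1)} .
\]
\end{Th}

\begin{proof}
The matrix $GG^\dagger$ is invertible by Lemma~\ref{LemGram}. We have $A^2=A$, $\Ker A=\Ker G=\Img J$ and $\Img A=\Img G^\dagger=\Ker J^\dagger$.

Let $M$ be the block column formed by the matrices $1^{\ot(a-1)}\ot G\ot1^{\ot(k-a-1)}$. Then $H=M^\dagger M$, $\Ker M=Q_k$ and $\Img M^\dagger=I_k$. The formula for $S_{(k)}$ follows from Lemma~\ref{LemGram} and Proposition~\ref{PropCrit}.

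Similarly, let $\widetilde M$ be the block row formed by the matrices $1^{\ot(a-1)}\ot J\ot1^{\ot(k-a-1)}$. Then $\widetilde H=\widetilde M\widetilde M^\dagger$, and the spaces $\Ker\widetilde M^\dagger$ and $\Img\widetilde M$ are the spaces $Q_k$ and $I_k$ for the idempotent $1-A$.
\end{proof}

The coefficients of finitely many relations lie in a finitely generated subfield. So we have proved $(c)\Rightarrow(a)$.

\subsection{Minors of Manin matrices}

An $(A,\widetilde A)$-Manin matrix is a matrix $M$ over a $K$-algebra such that $AM^{(1)}M^{(2)}(1-\widetilde A)=0$, where $M^{(a)}$ acts in the $a$-th slot. This condition depends only on $\Ker A$ and $\Ker\widetilde A$. We obtain the following consequence.

\begin{Cor}
Let $K$ satisfy condition $(c)$; for example, let $K=\CC$. Any idempotents $A$ and $\widetilde A$ can be replaced, without changing the algebras $\gX_A(K)$, $\gX_{\widetilde A}(K)$ or the Manin matrices, by idempotents having all the pairing operators. The minor operators
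\[
 M^{(1)}\cdots M^{(k)}\widetilde S_{(k)}\qquad\text{and}\qquad A_{(k)}M^{(1)}\cdots M^{(k)}
\]
of {\rm\cite[Section~5.4]{S}} are then defined for every $k$.
\end{Cor}

In particular, the Cauchy--Binet formulae of \cite[Section~5.5]{S} become available for all quadratic algebras over such a field.

For example, consider the complex algebra with the relations
\[
 axy-a^{-1}yx=\kappa z^2,\qquad byz-b^{-1}zy=\kappa x^2,\qquad czx-c^{-1}xz=\kappa y^2 .
\]
For $\kappa\ne0$, the idempotent used in \cite[Section~6.3]{S} can have a third $A$-operator only if $a^2=b^2=c^2$. The coefficient rows $G_1,G_2,G_3$ of these relations have disjoint supports. Taking complex conjugation as $\sigma$, we get the idempotent $\sum_iG_i^\dagger G_i/(G_iG_i^\dagger)$, which has all the pairing operators for all values of the parameters.

\section{Rigidity of partners}\label{secRigid}

If a vector or a tensor $\omega$ has coordinates in a ring $\Lambda$, and $\sigma\colon\Lambda\to K$ is a homomorphism, we write $\omega^\sigma$ for the result of applying $\sigma$ to the coordinates. This section proves the following theorem.

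\begin{Th}\label{ThRigid}
Let $\Lambda$ be an integral domain, finitely generated as a ring, with fraction field $L$. Let $\Omega\subset\Lambda^n\ot\Lambda^n$ be a finite non-empty set, and let $Q^0$ be its span in $U\ot U$, where $U=L^n$. There exist a finite-dimensional $L$-space $V\supset U$ and a subspace $Q\subset V\ot V$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[$(1)$] $Q_k=Q^0_k$ for all large $k$.
\item[$(2)$] Suppose that $Q$ has a partner $P$ after extension of scalars to a field $K\supset L$. Then there are a ring homomorphism $\sigma\colon\Lambda\to K$ and an injective linear map $\iota\colon K^n\to(K\ot_LV)^*$ such that $(\iota\ot\iota)(\omega^\sigma)\in P$ for all $\omega\in\Omega$.
\end{itemize}
\end{Th}

We construct $Q$ by successive enlargements $Q^0\subset Q^1\subset Q^2\subset Q^3\subset Q$. The first expresses the tensors $\omega$ through a finite set of points. The second records the linear dependences among these points. The third places the points on a long path, so that this information can be read from the dimensions of spaces attached to the ends of the path. The last forces a partner to have the same dimensions.

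We work over $K$ throughout. All the spaces that we construct are defined over $L$, and no choice depends on $K$.

\subsection{Chains}

Let $Q\subset V\ot V$ be any subspace. An element of $Q_{k+1}$ is called a \emph{chain with $k$ steps}. For non-zero $p,q\in V$, the chains from $p$ to $q$ form the space
\[
 \C^k_Q(p,q)=Q_{k+1}\cap(p\ot V^{\ot k})\cap(V^{\ot k}\ot q).
\]
A dot in place of $p$ or $q$ means that the corresponding condition is omitted. We shall use four facts which follow directly from the definition.
\begin{itemize}\itemsep=0pt
\item \emph{Cutting.} $Q_{k+l}\subset Q_k\ot Q_l$.
\item \emph{Gluing.} If $p\in V$ is non-zero and $\mu\ot p$, $p\ot\nu$ are chains, then $\mu\ot p\ot\nu$ is a chain.
\item \emph{Separation.} If $\sum_i\mu_i\ot\omega_i$ is a chain, where the $\mu_i$ are linearly independent and $\omega_i\in V\ot V$, then all $\omega_i\in Q$.
\item \emph{Splitting.} If $V=\bigoplus_aV_a$ and $Q$ is the sum of its intersections with the spaces $V_a\ot V_b$, then $Q_k$ is the direct sum of its intersections with the spaces $V_{a_1}\ot\dots\ot V_{a_k}$.
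\end{itemize}

\subsection{Decomposable tensors}

Write each $\omega\in\Omega$ as $\sum_{i=1}^ru_i\ot v_i$ with $u_i,v_i\in\Lambda^n$. Introduce new basis vectors $x_0,\dots,x_r$ and $y_0,\dots,y_r$, separately for each $\omega$. For $0\le a,b\le r$ define $u_{ab},v_{ab}\in U$ by
\[
 u_{ii}=u_i,\quad u_{0i}=-u_i,\quad v_{ii}=v_i,\quad v_{i0}=-v_i\qquad(1\le i\le r),
\]
the others being zero. Then $\sum_au_{ab}=0$ and $\sum_bv_{ab}=0$, so
\begin{equation}\label{decomp}
 \omega=\sum_{a,b=0}^r(x_a+u_{ab})\ot(y_b+v_{ab})-\Big(\sum_{a=0}^rx_a\Big)\ot\Big(\sum_{b=0}^ry_b\Big).
\end{equation}
Let $Q^1$ be the span of the $(r+1)^2+1$ decomposable tensors on the right, taken for all $\omega\in\Omega$. Let $E_x$ and $E_y$ be the spans of all the vectors $x_a$ and $y_b$ respectively.

\begin{Lem}\label{LemQ1}
$Q^1_k=Q^0_k$ for $k\ge3$.
\end{Lem}

\begin{proof}
We have $Q^0\subset Q^1\subset(U\oplus E_x)\ot(U\oplus E_y)$. Consider a linear combination of the terms of~\eqref{decomp} with zero component in $E_x\ot E_y$. For each $\omega$ its coefficients must all be equal, so it lies in $Q^0$. In a chain with at least two steps, every interior slot lies in $(U\oplus E_x)\cap(U\oplus E_y)=U$. Each pair of adjacent slots contains an interior slot, and therefore lies in $Q^0$.
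\end{proof}

\subsection{A configuration of points}

Let $b_1,\dots,b_n$ be the standard basis of $U$, and let $\widetilde U$ be a further space with a basis $\tilde b_1,\dots,\tilde b_n$. Put
\[
 E=U\oplus\widetilde U\oplus E_x\oplus E_y,\qquad \widehat E=E\oplus Kf\oplus Kg,
\]
where $f$ and $g$ are new vectors. Let $e_1,\dots,e_h$ be the basis of $E$ formed by the vectors $b_i+\tilde b_i$, $\tilde b_i$, $x_a$, $y_b$, where $e_1$ is one of the $x_a$. We identify $E$ with $K^h$ by this basis. The change of basis is invertible over $\mathbb Z$, so it does not affect the meaning of $w^\sigma$.

Choose ring generators of $\Lambda$ which include $0$, $\pm1$ and the coordinates of all the tensor factors in~\eqref{decomp}. By Hilbert's basis theorem they have finitely many defining relations. Let $\Lambda_0\subset\Lambda$ be the finite set consisting of the generators and of all intermediate results in an evaluation of these relations by additions and multiplications. It has the following property:
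\begin{itemize}
\item[$(*)$] if a map $\Lambda_0\to K$ preserves $1$, and preserves all sums and products of two elements which stay in $\Lambda_0$, then it extends to a ring homomorphism $\Lambda\to K$.
\end{itemize}

Let $\Pi$ be the finite set of points $[w]\in\mathbb P(\widehat E)$ such that $w\notin U$ and the coordinates of $w$ in the basis $e_1,\dots,e_h,f,g$ lie in $\Lambda_0$. Call a non-empty subset $F\subset\Pi$ \emph{admissible} if $\la F\ra\cap U=0$. The next lemma is a form of von Staudt's construction which uses only admissible sets.

\begin{Lem}\label{LemStaudt}
Let $W$ be a vector space, and let $p\mapsto p'$ be a map $\Pi\to\mathbb P(W)$ such that
\begin{equation}\label{incid}
 \dim\big(\la F'\ra\cap\la G'\ra\big)\le\dim\big(\la F\ra\cap\la G\ra\big)
\end{equation}
for all admissible $F,G$. Then there are a ring homomorphism $\sigma\colon\Lambda\to K$ and an injective linear map $\iota\colon E\to W$ such that $[w]'=[\iota(w^\sigma)]$ for all $w\in\Lambda_0^h\setminus U$.
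\end{Lem}

\begin{proof}
By~\eqref{incid}, distinct points have distinct images, and the points of $\Pi$ on a line disjoint from $\mathbb P(U)$ have collinear images. Also, independent admissible sets remain independent. The basis $e_1,\dots,e_h,f,g$ is the disjoint union of two admissible sets, namely $\{b_i+\tilde b_i\}$ and its complement. By~\eqref{incid} its image is independent.

We may therefore regard $\widehat E$ as a subspace of $W$ in such a way that the basis points are fixed. After rescaling the basis vectors, we may assume that $[f+e_i]$ and $[f-g]$ are fixed too. This defines $\iota$.

Each line used below is spanned either by two vectors independent modulo $E$, or by a vector of $E\setminus U$ and a vector outside $E$. So it is disjoint from $\mathbb P(U)$. For $\lambda\in\Lambda_0$ define $\sigma_i(\lambda)\in K$ by $[f+\lambda e_i]'=[f+\sigma_i(\lambda)e_i]$. Then $\sigma_i(0)=0$ and $\sigma_i(1)=1$. The vector $f-g+\lambda e_i$ lies in $\la f-g,e_i\ra\cap\la f+\lambda e_i,g\ra$, so
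\[
 [f-g+\lambda e_i]'=[f-g+\sigma_i(\lambda)e_i].
\]

For $w\in\Lambda_0^h$ and $\bar w\in E$, write $w\sim\bar w$ if $[f+w]'=[f+\bar w]$ and $[g+w]'=[g+\bar w]$. Thus $0\sim0$. Suppose that $w\sim\bar w$, $\lambda\in\Lambda_0$ and $w+\lambda e_i\in\Lambda_0^h$. Then the incidences
\begin{align*}
 f+w+\lambda e_i&\in\la f+w,e_i\ra\cap\la g+w,\,f-g+\lambda e_i\ra,\\
 g+w+\lambda e_i&\in\la g+w,e_i\ra\cap\la f+w+\lambda e_i,\,f-g\ra
\end{align*}
give $w+\lambda e_i\sim\bar w+\sigma_i(\lambda)e_i$. In all three intersections the two image lines are distinct, because they have different dimensions modulo $E$. It follows that each $\sigma_i$ preserves the sums which stay in $\Lambda_0$, and that $w\sim\bar w:=\sum_i\sigma_i(w_i)e_i$ for every $w\in\Lambda_0^h$.

If $w\notin U$, then $\bar w\ne0$, since $[f+w]'\ne[f]'$. From $w\in\la f,f+w\ra\cap\la g,g+w\ra$ we get $[w]'=[\bar w]$.

Now let $j\ge2$ and $\lambda,\mu,\lambda\mu\in\Lambda_0$ with $\lambda\ne0$. The vectors $e_1+\mu e_j$ and $\lambda e_1+\lambda\mu e_j$ lie outside $U$ and define the same point. Hence $\sigma_j(\lambda\mu)=\sigma_1(\lambda)\sigma_j(\mu)$. Taking $\mu=1$ we see that all the $\sigma_j$ coincide. By $(*)$ they extend to a homomorphism $\sigma$.
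\end{proof}

For each admissible $F$ introduce new basis vectors $q_F^-$ and $q_F^+$. Put
\[
 V^2=\widehat E\oplus\bigoplus_F(Kq_F^-\oplus Kq_F^+),\qquad
 Q^2=Q^1\oplus\bigoplus_F\big(q_F^-\ot\la F\ra\oplus\la F\ra\ot q_F^+\big).
\]
Form a list $p_1,\dots,p_m$ of pairwise non-proportional vectors. It begins with the $q_F^-$, continues with representatives of the points of $\Pi$ lying in $U\oplus E_x$, then with representatives of the other points of $\Pi$, and ends with the $q_F^+$.

\begin{Lem}\label{LemQ2}
\begin{itemize}\itemsep=0pt
\item[$(a)$] $Q^2_k=Q^0_k$ for $k\ge5$. A non-zero chain of $Q^2$ which begins or ends at some $p_i$ has at most three steps.
\item[$(b)$] If $k\ge1$ and $\C^k_{Q^2}(p_i,p_j)\ne0$, then $i<j$.
\item[$(c)$] $\C^2_{Q^2}(q_F^-,q_G^+)=q_F^-\ot(\la F\ra\cap\la G\ra)\ot q_G^+$.
\end{itemize}
\end{Lem}

\begin{proof}
Use splitting. A vector $q_F^-$ can occur only in the first slot of a chain, and $q_F^+$ only in the last one. This gives $(c)$. A chain with at least five slots has at least three consecutive slots in $\widehat E$. By Lemma~\ref{LemQ1} all its slots in $\widehat E$ lie in $U$. Since $\la F\ra\cap U=0$, no $q_F^\pm$ occurs. This proves $(a)$, as $p_i\notin U$.

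In $(b)$ only the case $[p_i],[p_j]\in\Pi$ needs an argument. Here $k=1$ by Lemma~\ref{LemQ1}. Then $p_i\in U\oplus E_x$ and $p_j\in(U\oplus E_y)\setminus U$, so $i<j$.
\end{proof}

\subsection{The track}

Put
\[
 D=8m2^m,\qquad t_0=0,\qquad t_i=4^iD\quad(1\le i\le m+1),\qquad N=t_{m+1}.
\]
Let $z_{t_i}=p_i$ for $1\le i\le m$. For the other integers $t\in[0,N]$ let $z_t$ be new basis vectors. Let $V^3$ be the direct sum of $V^2$ and the lines spanned by the new vectors, and put
\[
 Q^3=Q^2\oplus\la z_t\ot z_{t+1}\mid0\le t<N\ra .
\]
We call $\tau=z_0\ot\dots\ot z_N$ the \emph{track}. Its $a$-th \emph{segment} goes from $z_{t_{a-1}}$ to $z_{t_a}$ and has $\Delta_a=t_a-t_{a-1}$ steps. The numbers $\Delta_a$ are multiples of $D$. Their subset sums are distinct, since $\Delta_a>\Delta_1+\dots+\Delta_{a-1}$.

Apply splitting to the above decomposition of $V^3$. A \emph{route} is a non-zero chain lying in a tensor product of summands which are not all equal to $V^2$. The maximal runs of its slots in $V^2$ are its \emph{links}. Between the links a route follows segments, all of which are complete except possibly at its two ends. The routes of a given shape, together with zero, form a space isomorphic to the tensor product of the spaces of chains of $Q^2$ that can fill the links.

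A link between the segments $a$ and $b+1$ is a chain from $p_a$ to $p_b$. By Lemma~\ref{LemQ2}, either $a=b$ and the link has no steps, or $a<b$ and it has one, two or three steps. In the latter case the route \emph{skips} the segments $a+1,\dots,b$. So the segments occur in increasing order, there are at most $m$ links, and they have at most $3m$ steps in total. A route whose links have no steps is proportional to a piece of the track. Put
\[
 \ell_k=\dim\C^k_{Q^3}(z_0,\cdot),\qquad r_k=\dim\C^k_{Q^3}(\cdot,z_N),\qquad d_k=\dim\C^k_{Q^3}(z_0,z_N).
\]

\begin{Lem}\label{LemTrack}
The following statements hold, where $1\le i,j\le m$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] A route not proportional to $\tau$ has fewer than $N$ steps.
\item[$(b)$] If $d_k\ne0$ and $k\ne N$, then $k<N$ and $k\equiv c\pmod D$ with $1\le c\le3m$.
\item[$(c)$] If $i<j$ and $c\in\{1,2\}$, then $d_{t_i+c+N-t_j}=\dim\C^c_{Q^2}(p_i,p_j)$.
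\item[$(d)$] We have $r_k=1$ and $d_{k-1}=0$ if $k=t_i$, or if $k=N-t$ with $t_i\le t\le2t_i+1$.
\item[$(e)$] For each $i$ there is a set $\T_i$ of at most $3m2^m$ integers such that
\[
 \ell_{t_i}=1+\sum_{t\in\T_i}d_{t_i+N-t}.
\]
Each $t\in\T_i$ satisfies $t_j+D/2\le t\le2t_j$ for some $j$, and $t\equiv-c\pmod D$ with $1\le c\le3m$.
\end{itemize}
\end{Lem}

\begin{proof}
A route having a link with at least one step omits a whole segment. So it has at most $N-4D+3m$ steps, which proves $(a)$. A route from $z_0$ to $z_N$ has $\sum_{a\in I}\Delta_a+c$ steps, where $I$ is its set of segments and $c\le3m$ is the number of steps in its links. The total determines $c$ and $I$. This gives $(b)$ and $(c)$.

$(d)$ For $k=t_i$ use $(b)$ and the inequality $t_i<\Delta_{m+1}$. Next suppose that a route ending at $z_N$ has $N-t$ steps, where $t\ge t_i$, and has a link with at least one step. Let the last such link end at $p_b$. Then $t<t_b$, so $b>i$. Before this link the route uses only segments with numbers less than $b$. Hence
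\[
 N-t\le N-t_b+t_{b-1}+3m,\qquad\text{so}\qquad t\ge3t_{b-1}-3m>2t_i+2 .
\]
Thus for $t_i\le t\le2t_i+2$ the space $\C_{Q^3}^{N-t}(\cdot,z_N)$ is spanned by $z_t\ot\dots\ot z_N$. This chain does not begin at $z_0$, and $(d)$ follows.

$(e)$ Consider a route from $z_0$ with $t_i$ steps whose links have $c\ge1$ steps. Let $e$ be the number of steps in its final incomplete segment, with $e=0$ if there is none. Then $e\equiv-c\pmod D$, so $e\ge D/2$. Thus the route ends at a vector $z_t$ inside some segment $j+1$, and
\[
 t=t_j+e=t_i-c+\sum_{a\text{ skipped}}\Delta_a>t_i .
\]
Hence $j\ge i$ and $e\le t_i\le t_j$. Let $\T_i$ be the set of all these $t$. The displayed formula shows that it has at most $3m2^m$ elements. By the proof of $(d)$, appending $z_{t+1}\ot\dots\ot z_N$ identifies $\C^{t_i}_{Q^3}(z_0,z_t)$ with $\C_{Q^3}^{t_i+N-t}(z_0,z_N)$. The initial piece of the track contributes the summand~$1$.
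\end{proof}

\subsection{The ends of the track}

Fix an integer $\varkappa$ greater than all the numbers $\ell_k$. Let $\A$ and $\B$ be new spaces of dimensions $\alpha$ and $\beta=\varkappa\alpha$, where $\alpha$ will be large. The spaces of Theorem~\ref{ThRigid} are
\[
 V=V^3\oplus\A\oplus\B,\qquad Q=Q^3\oplus(\A\ot z_0)\oplus(z_N\ot\B).
\]
By splitting, for $k\ge1$ we have
\begin{equation}\label{Qk}
 Q_{k+2}=Q^3_{k+2}\oplus\big(\A\ot\C^k_{Q^3}(z_0,\cdot)\big)\oplus\big(\C^k_{Q^3}(\cdot,z_N)\ot\B\big)\oplus\big(\A\ot\C^{k-1}_{Q^3}(z_0,z_N)\ot\B\big).
\end{equation}
Together with Lemmas~\ref{LemQ2}$(a)$ and~\ref{LemTrack}$(a)$, this gives $Q_k=Q^0_k$ for $k\ge N+4$. This is property~$(1)$.

\begin{Lem}\label{LemEnds}
Let $\alpha$ be large enough, and let $P$ be a partner of $Q$. Then there are non-zero $z_0',z_N'\in V^*$ such that
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\dim\C^k_P(z_0',z_N')=d_k$ for $0\le k\le2N$;
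\item[$(b)$] if $1\le k\le N$, $r_k=1$ and $d_{k-1}=0$, then $\dim\C^k_P(\cdot,z_N')=1$ and $\dim\C^k_P(z_0',\cdot)\le\ell_k$.
\end{itemize}
\end{Lem}

\begin{proof}
The constants implied by $O(\cdot)$ depend only on $\dim V^3$, $N$ and $\varkappa$. In particular, they do not depend on $P$ or $K$. Let $\gP=TV/(P^\perp)$. Then $\gP_k^*=P_k$, and the natural map $Q_k\to\gP_k$ is bijective.

\emph{Step 1. Construction of $z_0'$ and $z_N'$.} By~\eqref{Qk} and Lemma~\ref{LemTrack},
\[
 \gP_{N+2}=\A\tau\oplus\tau\B\oplus Q^3_{N+2},\qquad \gP_{N+3}=\A\tau\B\oplus Q^3_{N+3}.
\]
For $w\in V^{\ot(N+1)}$ define linear maps $\lambda_w\colon V\to\A$ and $\rho_w\colon V\to\B$ as follows: $\lambda_w(x)\tau$ is the first component of $xw\in\gP_{N+2}$, and $\tau\rho_w(x)$ is the second component of $wx$. Note that $\lambda_\tau$ is the identity on $\A$, and $\rho_\tau$ is the identity on $\B$.

The subspace
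\[
 J=\tau\gP_2+\gP_2\tau+Q^3_{N+2}V+VQ^3_{N+2}\subset\gP_{N+3}
\]
has dimension $O(\alpha)$. So does its preimage $J_0\subset\A\ot\B$ under the injective map $a\ot b\mapsto a\tau b$. For $x,y\in V$ we have, modulo $J$,
\[
 (xw)y\equiv\lambda_w(x)\tau y\equiv\lambda_w(x)\tau\rho_\tau(y),\qquad
 x(wy)\equiv x\tau\rho_w(y)\equiv\lambda_\tau(x)\tau\rho_w(y).
\]
Therefore
\begin{equation}\label{assoc}
 \lambda_w(x)\ot\rho_\tau(y)-\lambda_\tau(x)\ot\rho_w(y)\in J_0 .
\end{equation}

In particular, the operator $\lambda_w|_\A\ot1-1\ot\rho_w|_\B$ has rank $O(\alpha)$. Bring $\lambda_w|_\A$ to triangular form over the algebraic closure of $K$. The operator becomes block triangular, with $\alpha$ diagonal blocks of the form $c-\rho_w|_\B$. One of them, say $c_w-\rho_w|_\B$, has rank $O(1)$. An eigenvalue outside $K$ has geometric multiplicity at most $\beta/2$, so $c_w\in K$ for large $\alpha$. Let $\B_w\subset\B$ be its eigenspace. It has codimension $O(1)$, and~\eqref{assoc} gives
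\[
 \Img(\lambda_w-c_w\lambda_\tau)\ot\B_w\subset J_0 .
\]

Let $w$ run over a basis of $V^{\ot(N+1)}$, and let $\A_0$ be the sum of these images. Choose a basis $(a_i)$ of $\A_0$ such that each $a_i$ lies in the image corresponding to some $w_i$. Then $\bigoplus_ia_i\ot\B_{w_i}\subset J_0$, so $\dim\A_0=O(1)$. Let $\tau^*\in(V^*)^{\ot(N+1)}$ take the values $c_w$ on the chosen basis. For every linear form $\xi$ on $\A/\A_0$, the form $x\ot w\mapsto\xi(\lambda_w(x))$ belongs to $\gP_{N+2}^*=P_{N+2}$ and equals $(\xi\circ\lambda_\tau)\ot\tau^*$. Its value on $a\ot\tau$ is $\xi(a)$, so it is non-zero for $\xi\ne0$. Hence $\tau^*\ne0$, and
\[
 \A'\ot\tau^*\subset P_{N+2}\quad\text{for a subspace }\A'\subset V^*\text{ of dimension }\alpha-O(1).
\]

The operator $\lambda_w|_\A-c_w$ also has rank $O(1)$, since its image lies in $\A_0$. So the same argument applies with the two sides of~\eqref{assoc} exchanged and with the same numbers $c_w$. It gives $\tau^*\ot\B'\subset P_{N+2}$, where $\dim\B'=\beta-O(1)$. Contract all slots of $\tau^*$ except the first, or except the last, with suitable vectors. We obtain non-zero $z_0',z_N'\in V^*$ with
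\[
 \A'\ot z_0'\subset P,\qquad z_N'\ot\B'\subset P .
\]

If $0\ne e\in\A'\cap\B'$, then $\A'\ot\tau^*\ot e\ot z_0'\subset P_{N+4}$, whereas $\dim P_{N+4}=O(1)$. If $z_0'$ and $z_N'$ are proportional, then $\A'\ot z_0'\ot\B'\subset P_3$, whereas $\dim P_3=O(\alpha)$. Both cases are impossible for large $\alpha$. After reducing the dimensions of $\A'$ and $\B'$ by at most two, we may assume that the sum $Kz_0'+Kz_N'+\A'+\B'$ is direct.

\emph{Step 2. Proof of $(a)$.} Extend $z_0'$, $z_N'$ and bases of $\A'$ and $\B'$ to a basis of $V^*$. This requires $O(1)$ further vectors. Call the elements of the dual basis \emph{letters}. We write $\hat z_0$, $\hat z_N$, $\hat a$, $\hat b$ for the letters dual to $z_0'$, $z_N'$ and to basis vectors of $\A'$, $\B'$. Call the monomials $\hat a\hat z_0$ and $\hat z_N\hat b$ \emph{special}.

No element of $P^\perp$ involves a special monomial. Hence the other monomials of degree two span a subspace of $\gP_2$ of dimension $\dim P-\dim\A'-\dim\B'=O(1)$. Choose a basis of this subspace consisting of such monomials. Call a letter \emph{heavy} if it has the form $\hat a$ or $\hat b$ and does not occur in this basis. The other letters are \emph{light}, and there are $O(1)$ of them.

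In any word, a non-special pair of adjacent letters can be replaced by a linear combination of pairs of light letters. Do this as long as some non-special pair contains a heavy letter. The number of heavy letters decreases, and a slot holding a light letter keeps holding one. In the resulting words a heavy $\hat a$ can stand only in the first slot, and a heavy $\hat b$ only in the last.

Let $0\le k\le2N$, and let $Y\subset\gP_{k+3}$ be the span of the words with at most one heavy letter. Then $\dim Y=O(\alpha)$. The quotient $\gP_{k+3}/Y$ is spanned by the words $\hat aw\hat b$ with heavy $\hat a$ and $\hat b$. Such a word lies in $Y$ if $w$ does not begin with $\hat z_0$ or does not end with $\hat z_N$, since one of its ends can then be made light. So for fixed $\hat a,\hat b$, the map $w\mapsto\hat aw\hat b+Y$ vanishes on the annihilator of $\C^k_P(z_0',z_N')$. Writing $d_k'$ for the dimension of the latter space, we get
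\[
 \dim\A'\cdot\dim\B'\cdot d_k'\le\dim P_{k+3}\le\alpha\beta d_k'+O(\alpha).
\]
Here the first inequality comes from gluing. By~\eqref{Qk}, $\dim P_{k+3}=\alpha\beta d_k+O(\alpha)$. Hence $d_k'=d_k$ for large $\alpha$.

\emph{Step 3. Proof of $(b)$.} Put $\ell'=\dim\C^k_P(z_0',\cdot)$ and $r'=\dim\C^k_P(\cdot,z_N')$. The subspaces $\A'\ot\C^k_P(z_0',\cdot)$ and $\C^k_P(\cdot,z_N')\ot\B'$ of $P_{k+2}$ meet in zero, because $d'_{k-1}=0$. By~\eqref{Qk},
\[
 \ell'\dim\A'+r'\dim\B'\le\alpha\ell_k+\beta+O(1).
\]
For large $\alpha$ this forces $\ell'+\varkappa r'\le\ell_k+\varkappa$. Since $d_N'=1$, cutting gives $r'\ge1$. As $\ell_k<\varkappa$, we conclude that $r'=1$ and $\ell'\le\ell_k$.
\end{proof}

\subsection{Recovering the configuration}

Fix $\alpha$ as in Lemma~\ref{LemEnds}, and let $P$ be a partner of $Q$.

\begin{Lem}\label{LemPoints}
There are non-zero $p_1',\dots,p_m'\in V^*$ such that for all $i<j$
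\begin{itemize}\itemsep=0pt
\item[$(a)$] $\dim\C^2_P(p_i',p_j')\le\dim\C^2_{Q^2}(p_i,p_j)$;
\item[$(b)$] if $p_i\ot p_j\in Q^2$, then $p_i'\ot p_j'\in P$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\tau'$ span $\C^N_P(z_0',z_N')$. By Lemmas~\ref{LemTrack}$(d)$ and~\ref{LemEnds}$(b)$, for $t_i\le t\le2t_i+1$ the space $\C_P^{N-t}(\cdot,z_N')$ is spanned by a single tensor $\nu_t$. By cutting, $\tau'=\mu_t\ot\nu_t$ for some $\mu_t$.

Call $t$ \emph{good} if $t_i\le t\le2t_i$ for some $1\le i\le m$. For good $t$ we have $\nu_t=z_t'\ot\nu_{t+1}$, where $z_t'\in V^*$ is non-zero. Put $p_i'=z'_{t_i}$. Cutting and gluing give the following three facts for good $t,u$ and for $k\le N$, $c\le2$.
\begin{itemize}\itemsep=0pt
\item[(i)] Appending $\nu_{t+1}$ is an isomorphism $\C^k_P(z_0',z_t')\to\C_P^{k+N-t}(z_0',z_N')$. So the first space has dimension $d_{k+N-t}$.
\item[(ii)] If $s\le k$ and all the integers in $[t-s,t]$ are good, then every element of $\C^k_P(z_0',z_t')$ ends with $z'_{t-s}\ot\dots\ot z_t'$. Indeed, its image under the map in (i) ends with $\nu_{t-s}$.
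\item[(iii)] $\dim\C^c_P(z_t',z_u')\le d_{t+c+N-u}$, because the map $\eta\mapsto\mu_t\ot\eta\ot\nu_{u+1}$ is injective.
\end{itemize}

Statement $(a)$ follows from (iii) and Lemma~\ref{LemTrack}$(c)$. Taking $c=0$ and $t>u$ in (iii), we see that the vectors $z_t'$ with good $t$ are pairwise non-proportional. We also have
\begin{equation}\label{noedge}
 z_t'\ot p_j'\notin P,\qquad z_{t-1}'\ot p_j'\notin P\qquad\text{for all }i,j\text{ and }t\in\T_i .
\end{equation}
Indeed, let $u$ be $t$ or $t-1$. Then $u$ is good, and $u+1+N-t_j$ is congruent modulo $D$ to an integer in $[-3m,0]$. It differs from $N$, since $t_j-1$ is not good. So $d_{u+1+N-t_j}=0$ by Lemma~\ref{LemTrack}$(b)$, and (iii) applies.

To prove $(b)$, we describe all the chains from $z_0'$ with $t_i$ steps. For $t\in\T_i$, fact (ii) lets us write
\[
 \C^{t_i}_P(z_0',z_t')=M_t\ot z_{t-1}'\ot z_t',
\]
where each element of $M_t$ ends with $z'_{t-D/2}\ot\dots\ot z'_{t-2}$.

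The sum of the spaces $M_t$ is direct. To see this, fix $t$ and assign distinct integers $s(u)\in[2,D/2]$ to the other elements $u\in\T_i$. In the slot with offset $s(u)$, apply a linear form which vanishes on $z'_{u-s(u)}$ but not on $z'_{t-s(u)}$. The resulting contraction is injective on $M_t$ and kills every other $M_u$.

Moreover, $\mu=\mu_{t_i}$ does not lie in $\bigoplus_tM_t\ot z'_{t-1}$. Otherwise separation, applied to the chain $\mu\ot p_i'$, would give $z'_{t-1}\ot p_i'\in P$ for some $t\in\T_i$, contrary to~\eqref{noedge}. Therefore
\begin{equation}\label{leftspace}
 \C^{t_i}_P(z_0',\cdot)\supset K(\mu\ot p_i')\oplus\bigoplus_{t\in\T_i}M_t\ot z'_{t-1}\ot z_t' .
\end{equation}
By (i) and Lemma~\ref{LemTrack}$(e)$, the right side has dimension $\ell_{t_i}$. By Lemmas~\ref{LemTrack}$(d)$ and~\ref{LemEnds}$(b)$, the inclusion is an equality.

Now let $p_i\ot p_j\in Q^2$. By (i) and Lemma~\ref{LemTrack}$(c)$, there is a non-zero chain $\eta\ot p_j'$ from $z_0'$ with $t_i+1$ steps. By the equality in~\eqref{leftspace},
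\[
 \eta\ot p_j'=\gamma\mu\ot(p_i'\ot p_j')+\sum_{t\in\T_i}(m_t\ot z'_{t-1})\ot(z_t'\ot p_j'),\qquad \gamma\in K,\quad m_t\in M_t .
\]
The non-zero tensors among $\gamma\mu$ and $m_t\ot z'_{t-1}$ are linearly independent. Separation and~\eqref{noedge} show that all $m_t=0$. Hence $\gamma\ne0$ and $p_i'\ot p_j'\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThRigid}]
Property $(1)$ was checked after~\eqref{Qk}. Let $P$ be a partner. Lemma~\ref{LemPoints} gives a map $\Pi\to\mathbb P(V^*)$ and vectors $(q_F^\pm)'$. By part $(b)$ of that lemma,
\[
 (q_F^-)'\ot\big(\la F'\ra\cap\la G'\ra\big)\ot(q_G^+)'\subset P_3
\]
for admissible $F,G$. Part $(a)$ and Lemma~\ref{LemQ2}$(c)$ now give~\eqref{incid}. Let $\sigma$ and $\iota$ be as in Lemma~\ref{LemStaudt}. Each decomposable term $v\ot w$ of~\eqref{decomp} lies in $Q^2$ and has $v,w\in\Lambda_0^h\setminus U$. So $\iota(v^\sigma)\ot\iota(w^\sigma)\in P$ by Lemmas~\ref{LemQ2}$(b)$ and~\ref{LemPoints}$(b)$. Applying $\sigma$ to~\eqref{decomp}, we obtain $(\iota\ot\iota)(\omega^\sigma)\in P$.
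\end{proof}

\section{An algebra that detects definite embeddings}\label{secTest}

We now prove $(b)\Rightarrow(c)$ in a stronger form, with a single algebra for each field $L$.

\begin{Th}\label{ThTest}
Let $L$ be a finitely generated field. There is a quadratic algebra $\mathfrak A$ over $L$ with the following property. For every field $K\supset L$, the algebra $K\ot_L\mathfrak A$ is defined by an idempotent having all the $S$-operators iff there is a definite embedding $L\to K$.
\end{Th}

Choose non-zero generators $\zeta_1=1,\zeta_2,\dots,\zeta_s$ of $L$, and let $\Lambda$ be the subring generated by all $\zeta_i^{\pm1}$.

\subsection{Programs}

Let $Z=K^2$. An \emph{instruction} is a subspace of $Z\oplus Z$ from the following finite list. We take the graphs of the maps
\begin{equation}\label{instr}
 (p,q)\mapsto(\zeta_ip,q),\qquad(p,q)\mapsto(p+q,q),\qquad(p,0)\mapsto(0,p),\qquad(p,q)\mapsto(p,0),
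\end{equation}
where the third map is defined only on the first coordinate axis. We also take their \emph{converses}, obtained by exchanging the two copies of $Z$. Denote the instructions by $R_1,\dots,R_r$. The graph of the identity is among them.

A \emph{program} is a word $u=a_1\dots a_l$ in the alphabet $\{1,\dots,r\}$. A \emph{run} of $u$ is a sequence $\xi_0,\dots,\xi_l\in Z$ with $(\xi_{j-1},\xi_j)\in R_{a_j}$. The program $u^{-1}$ consists of the converse instructions in the reverse order, and its runs are the reversed runs of $u$. We say that $u$ has \emph{multiplier} $x\in L^\times$ if its runs form a line spanned by a run from $(1,0)$ to $(x,0)$. This \emph{normalised run} has coordinates in $L$. Multipliers multiply under concatenation, and $u^{-1}$ has multiplier $x^{-1}$.

Every $x\in\Lambda$ is a sum of Laurent monomials in the $\zeta_i$ with signs. Hence $(p,q)\mapsto(p+xq,q)$ is a composition of maps of the first two kinds in~\eqref{instr} and their inverses. Put the third map before this composition and the fourth map after it. We obtain a program $u_x$ whose runs are
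\begin{equation}\label{ux}
 (p,0),\ (0,p),\ \dots,\ (xp,p),\ (xp,0),\qquad p\in K .
\end{equation}
For non-zero $x,y\in\Lambda$ the program $u_xu_y^{-1}$ has multiplier $x/y$. Thus every element of $L^\times$ is a multiplier.

\begin{Lem}\label{LemProgram}
Suppose that an embedding $\sigma\colon L\to K$ is not definite. Then there are arbitrarily long programs with multiplier $1$ whose normalised run $\xi_0,\dots,\xi_l$ satisfies $\sum_{j=0}^l\xi_j\ot\xi_j^\sigma=0$.
\end{Lem}

\begin{proof}
For a program $u$ with a multiplier $x$ and normalised run $\xi_0,\dots,\xi_l$, put $\Theta(u)=\sum_{j=0}^{l-1}\xi_j\ot\xi_j^\sigma$. If $\tilde u$ also has a multiplier, then $\Theta(u\tilde u)=\Theta(u)+x\sigma(x)\Theta(\tilde u)$.

Choose $x_1,\dots,x_e\in L^\times$ with $1+\sum_ix_i\sigma(x_i)=0$. Let $v_i$ be a program with multiplier $x_i$ which begins with the identity instruction. Put
\[
 v=v_1v_1^{-1}\cdots v_ev_e^{-1},\qquad u=(v_1vv_1^{-1})\cdots(v_evv_e^{-1}).
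\]
Both programs have multiplier $1$, and
\[
 \Theta(u)=\sum_i\big(\Theta(v_iv_i^{-1})+x_i\sigma(x_i)\Theta(v)\big)=\Big(1+\sum_ix_i\sigma(x_i)\Big)\Theta(v)=0 .
\]
The same holds for every power of $u$. Such a power ends with the identity instruction. Deleting this instruction gives the required program.
\end{proof}

\subsection{The quadratic relations}

Consider the ordered set of symbols
\[
 1<2<\dots<r<\bar r<\dots<\bar2<\bar1<\mathsf z<\mathsf s
\]
with the arrows $\mathsf s\to a$, $a\to\bar a$, $\bar a\to b$ and $\bar a\to\mathsf z$ for all $a,b\in\{1,\dots,r\}$. We call $1,\dots,r$ the \emph{plain} symbols. A word is \emph{legal} if it is a path along the arrows. In a legal word, $\mathsf s$ can stand only first and $\mathsf z$ only last. The legal words from $\mathsf s$ to $\mathsf z$ are
\[
 w(u)=\mathsf s\,a_1\bar a_1\cdots a_l\bar a_l\,\mathsf z,\qquad u=a_1\dots a_l .
\]
Let $R_{\mathsf s}$ and all $R_{\bar a}$ be the graph of the identity of $Z$, and let $R_{\mathsf z}$ be the graph of the zero map.

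If $\gamma$ is the $i$-th symbol, let $C_\gamma$ be a coordinate space of dimension $3^i$. For a word $w$ put $C_w=C_{w_1}\ot C_{w_2}\ot\cdots$. Let $U=Z\oplus\bigoplus_\gamma C_\gamma$, and let $Q^0\subset U\ot U$ be spanned by the spaces $C_\gamma\ot C_\delta$ for $\gamma\to\delta$ and by the tensors
\[
 \xi\ot c+c\ot\tilde\xi,\qquad c\in C_\gamma,\quad(\xi,\tilde\xi)\in R_\gamma .
\]

Each $R_\gamma$ has a basis over $\Lambda$ whose first components, or whose second components, are distinct standard vectors of $Z$. Together with the standard bases of the $C_\gamma$, this gives a basis $\Omega$ of $Q^0$ with coordinates in $\Lambda$. For every homomorphism $\sigma\colon\Lambda\to K$, the tensors $\omega^\sigma$, $\omega\in\Omega$, remain independent. Denote their span by $Q^\sigma$. It is the same construction with $\sigma(\zeta_i)$ in place of $\zeta_i$. We call the runs for these modified instructions \emph{$\sigma$-runs}.

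To a tensor product of summands of $U$, assign the number $e$ of its factors $Z$ and the word $w$ formed by the other factors. The space $Q^0$ is homogeneous for this grading. So $Q^0_k$ is the direct sum of components $Q^0(w,e)$, where $|w|+e=k$. The conditions on adjacent slots give the following description for $k\ge2$.
\begin{itemize}\itemsep=0pt
\item $Q^0(w,0)$ is $C_w$ if $w$ is legal, and is zero otherwise.
\item Write a tensor of degree $(w,1)$ as $\eta_0+\dots+\eta_{k-1}$, where $\eta_j\in C_w\ot Z$ is the term in which $Z$ follows the first $j$ symbols. It lies in $Q^0(w,1)$ iff
\begin{equation}\label{oneZ}
 (\eta_{j-1},\eta_j)\in C_w\ot R_{w_j}\ \text{ for all }j,\qquad
 \eta_i=0\ \text{ whenever }w_j\not\to w_{j+1}\text{ for some }j\ne i .
\end{equation}
\end{itemize}
In particular, $Q^0(w(u),1)$ is the tensor product of $C_{w(u)}$ and the space of runs of $u$. A run $\xi_0,\dots,\xi_l$ places the vectors
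\begin{equation}\label{profile}
 \xi_0,\ \xi_0,\ \xi_1,\ \xi_1,\ \dots,\ \xi_l,\ \xi_l,\ 0
\end{equation}
in the successive positions of $Z$. The same description holds for $Q^\sigma$, with $\sigma$-runs.

\subsection{Proof of Theorem~\ref{ThTest}}

Apply Theorem~\ref{ThRigid} to $\Lambda$ and $\Omega$, and let $\mathfrak A=TV^*/(Q^\perp)$. If a definite embedding exists, Theorem~\ref{ThConstr} gives the required idempotent. Conversely, suppose that $Q$ has a partner $P$ over $K$, and let $\sigma$ and $\iota$ be given by Theorem~\ref{ThRigid}. We show that $\sigma$ extends to a definite embedding of $L$.

\emph{Step 1. The partner in high degrees.} Each component $Q^0(w,e)$ is an intersection of subspaces having bases obtained from $\Omega$. So it is isomorphic to the kernel of a matrix over $\Lambda$, which equates linear combinations of these bases. Applying $\sigma$ to this matrix gives the corresponding matrix for $Q^\sigma(w,e)$, and cannot increase the rank. Hence $\dim Q^\sigma(w,e)\ge\dim Q^0(w,e)$.

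On the other hand, $\iota^{\ot k}(Q^\sigma_k)\subset P_k$, and $\dim P_k=\dim Q^0_k$ for large $k$. Therefore, for large $k=|w|+e$,
\begin{equation}\label{tail}
 P_k=\iota^{\ot k}(Q^\sigma_k),\qquad\dim Q^\sigma(w,e)=\dim Q^0(w,e).
\end{equation}

\emph{Step 2. The homomorphism $\sigma$ is injective.} Suppose that $x\ne0$ and $\sigma(x)=0$. By~\eqref{ux}, the runs of $u_xu_x^{-1}$ correspond to the pairs $(p,\tilde p)$ with $xp=x\tilde p$, and they form a line. Its $\sigma$-runs correspond to the pairs with $\sigma(x)p=\sigma(x)\tilde p$, and they form a plane. After appending many identity instructions to this program, we get a contradiction with~\eqref{tail}. Thus $\sigma$ extends to an embedding $L\to K$. In particular, if a program has a normalised run $(\xi_j)$, then its $\sigma$-runs are the multiples of $(\xi_j^\sigma)$.

\emph{Step 3. The embedding $\sigma$ is definite.} Suppose it is not. Take a long program $u=a_1\dots a_l$ from Lemma~\ref{LemProgram}, and put $w=w(u)$ and $k=2l+3$. Let $\varphi$ be the bilinear form on $U$ obtained by evaluating $\iota(y)$ on $x$; we write it as $\varphi(x,y)$. By~\eqref{tail}, the form $\varphi^{\ot k}$ is a perfect pairing of $Q^0_k$ with $Q^\sigma_k$.

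Since $3^i>2+3+3^2+\dots+3^{i-1}$, there are non-zero vectors $c_\gamma\in C_\gamma$ such that
\begin{equation}\label{orth}
 \varphi(c_\gamma,Z)=0,\qquad\varphi(c_\gamma,C_\delta)=0\quad\text{for }\delta<\gamma .
\end{equation}
Let $v\in Q^0(w,1)$ correspond to $c_{w_1}\ot\dots\ot c_{w_{k-1}}$ and the normalised run of $u$. Then $v\ne0$. So $\varphi^{\ot k}(v,v')\ne0$ for some $v'\in Q^\sigma(w',e)$ with $|w'|+e=k$. We exclude each value of $e$.

Let $e\ge2$. In each pair of terms of $v$ and $v'$, some $c_\gamma$ faces a vector of $Z$. So the pairing is zero by~\eqref{orth}.

Let $e=0$. Then $w'$ is legal. By~\eqref{orth}, in a pair of terms with non-zero pairing, $c_{\mathsf s}$ faces $C_{\mathsf s}$, and $c_{\mathsf z}$ faces $C_{\mathsf z}$ or $C_{\mathsf s}$ in a later slot. Hence $w'$ goes from $\mathsf s$ to $\mathsf z$. Such words have even length, whereas $k$ is odd.

Let $e=1$. By~\eqref{orth}, only pairs of terms having $Z$ in the same slot contribute, and we must have $w_j'\ge w_j$ for all $j$.

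We claim that $w'$ is legal. Suppose that $w_j'\not\to w'_{j+1}$. By~\eqref{oneZ}, this is the only such place, and $\eta_j$ is the only non-zero term of $v'$. Then $R^\sigma_{w_j'}$ contains a non-zero vector $(0,\xi)$, and $R^\sigma_{w'_{j+1}}$ contains a non-zero vector $(\xi,0)$. So $w_j'$ is plain, and $w'_{j+1}$ is plain or equals $\mathsf z$. Since $w_j\le w_j'$, the symbol $w_j$ is plain. Thus $w_{j+1}$ is barred and is not the last symbol of $w$. Since $w'_{j+1}\ge w_{j+1}$, we get $w'_{j+1}=\mathsf z$. But then $w'_{j+1}\not\to w'_{j+2}$ is a second such place. This proves the claim.

Hence $w'=w(b_1\dots b_l)$ with $b_i\ge a_i$ and $\bar b_i\ge\bar a_i$. The bar reverses the order, so $w'=w$. Thus $v'$ corresponds to some $c'\in C_w$ and the $\sigma$-run $(\xi_j^\sigma)$. By~\eqref{profile} and Lemma~\ref{LemProgram},
\[
 \varphi^{\ot k}(v,v')=\varphi^{\ot(k-1)}(c_{w_1}\ot\dots\ot c_{w_{k-1}},c')\cdot2\sum_{j=0}^l\varphi(\xi_j,\xi_j^\sigma)=0 .
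\]
This contradiction completes the proofs of Theorems~\ref{ThTest} and~\ref{ThMain}.\qed

\section{Particular fields}\label{secFields}

Let us say that $K$ \emph{has pairing operators} if it satisfies the conditions of Theorem~\ref{ThMain}.

\begin{Cor}\label{CorFields}
Formally real fields, subfields of $\CC$ stable under complex conjugation, and algebraically closed fields of characteristic zero have pairing operators. For every prime $p$ there is a quadratic algebra over $\mathbb F_p$ which has no idempotent with all the $S$-operators over any field of characteristic $p$.
\end{Cor}

\begin{proof}
In the first two cases take the identity and the conjugation as $\sigma$. By the Artin--Schreier theory, an algebraically closed field of characteristic zero has the form $R(\sqrt{-1})$ with $R$ real closed. The conjugation over $R$ is definite. The last claim is Theorem~\ref{ThTest} for $L=\mathbb F_p$, since the sum of $p$ copies of $1\cdot\sigma(1)$ is zero.
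\end{proof}

\begin{Prop}\label{PropNumber}
An algebraic extension $K$ of $\QQ$ has pairing operators iff it is isomorphic to a subfield of $\CC$ stable under complex conjugation.
\end{Prop}

\begin{proof}
One implication is contained in Corollary~\ref{CorFields}. For the other, let $L\subset K$ be a number field with a definite embedding $\sigma$, and let $E=L\sigma(L)$. We claim that some embedding $\tau\colon E\to\CC$ satisfies $\tau\sigma=\bar\tau$ on $L$.

Suppose not. Extend $\nu(x)=x\sigma(x)$ to a map $L\ot\RR\to E\ot\RR$. Let $\Gamma\subset(L\ot\RR)^\times$ be the compact group of elements having absolute value one at every infinite place. For each $\tau$, the character $u\mapsto\tau(u)\cdot\tau\sigma(u)$ of $\Gamma$ is non-trivial, because $\tau\sigma\ne\bar\tau$ on $L$. Hence $\int_\Gamma\nu(xu)\,du=0$ for all $x$.

Let $\Sigma$ be the set of finite sums of elements $\nu(x)$, $x\in L$. It is a convex cone over $\QQ$, since $(a/b)\nu(x)=ab\,\nu(x/b)$ for positive integers $a,b$. A real linear form which is non-negative on $\Sigma$ is non-negative on $\nu(L\ot\RR)$, and so it vanishes on $\Sigma$ by the integral formula. Thus $\Sigma$ is dense in its real span. This span contains $-1$, which therefore lies in a simplex with vertices in $\Sigma$. Its barycentric coordinates are rational, so $-1\in\Sigma$. This contradicts definiteness and proves the claim.

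Every embedding of $E$ into $\CC$ extends to $K$. Hence the set $T_L$ of embeddings $\tau\colon K\to\CC$ with $\bar\tau(L)\subset\tau(K)$ is non-empty. It is closed in the profinite space of all embeddings, being the union of the closed sets $\{\tau\mid\tau\sigma=\bar\tau|_L\}$ over the finitely many embeddings $\sigma\colon L\to K$. The sets $T_L$ decrease as $L$ grows. By compactness they have a common element, and its image is stable under conjugation.
\end{proof}

For instance, every Galois extension of $\QQ$ has pairing operators. The field $\QQ(\theta)$ with $\theta^4+\theta+1=0$ does not. Indeed, this polynomial has no real roots. It is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$, so its Galois group is the full symmetric group. Thus $\QQ(\theta)$ has neither a real embedding nor a non-trivial automorphism.

\begin{Cor}
For every prime $p$, the field $\QQ_p$ does not have pairing operators.
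\end{Cor}

\begin{proof}
By weak approximation, choose a monic quartic over $\QQ$ which is close to $t^4+1$ over $\RR$, and close over $\QQ_p$ to the product of $t$ and an irreducible cubic. It has no real root and exactly one root $\theta\in\QQ_p$. So the only embedding of $\QQ(\theta)$ into $\QQ_p$ is the inclusion. It is not definite, since a number field without real embeddings is not formally real.
\end{proof}

\section*{Conclusion}

Over $\CC$, and more generally under the condition of Theorem~\ref{ThMain}, a suitable choice of idempotents makes the theory of minors available for all quadratic algebras in all degrees. Over every other field there is an algebra for which no choice works. The algebras that we construct to show this have very many generators. We do not know the least possible number of generators, nor whether such an algebra can be Koszul.

\end{document}
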